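\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{SA}[theorem]{Standing Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathscr{F}}

\begin{document}

\title[Absolute Continuity of Random Shifts]{Absolute Continuity of Randomly Shifted Gaussian Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{absolute continuity, Gaussian multiplicative chaos, random translation, energy, Ehrhard's inequality, directed polymer}

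\begin{abstract}
We prove that a Gaussian multiplicative chaos with covariance \(K\) can only be regular if its reference measure has \(\sigma\)-finite energy for the kernel \(e^{K/2}\). No metric, product or positivity assumption is needed. This establishes the necessity half of a conjecture of Kahane, and it improves Shamov's polynomial moments of \(K\) to exponential moments of the optimal order. The proof stops the density of a randomly shifted Gaussian measure at a fixed level and compares it, through Ehrhard's inequality, with a one-dimensional exponential. We also obtain moment bounds for the total mass of a general chaos. Finally, we treat Brownian motion with an independent drift and characterize the existence of a weak disorder phase for Gaussian directed polymers on arbitrary locally finite graphs.
\end{abstract}

\maketitle

\section{Introduction}
In 1985, Kahane \cite{K85} constructed Gaussian multiplicative chaos and studied when it is regular, which means that no expected mass is lost in the limit. This is a question of absolute continuity. Let \(X\) be a sequence of independent standard normal variables and let \(Y\) be an independent random sequence with law \(\mu\). The chaos over \(\mu\) is regular precisely when the law \(Q\) of \(X + Y\) is absolutely continuous w.r.t.\ the law \(P\) of \(X\), see \cite{ST, Sha}. Its covariance kernel is \(K(y, y') = \sum_k y_k y'_k\). A second moment computation shows that \(\sigma\)-finite energy for the kernel \(e^{K}\) is sufficient. For logarithmic covariances, Kahane found that the true threshold is given by \(e^{K/2}\). He conjectured that \(\sigma\)-finite energy for \(e^{K/2}\) characterizes regularity in general, see \cite{K85, K87} and the discussion in \cite{ST}.

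Sato and Tamashiro \cite{ST} disproved the equivalence: the condition is not sufficient. In this article we prove that it is always necessary. More precisely, if \(Q \ll P\), then for every \(A \geq 1\) there are sets \(G\) of \(\mu\)-measure arbitrarily close to one such that
\[
\mu\Big(y' \in G \colon \sum_{k \leq n} y_k y'_k \geq t\Big) \leq \text{const. } e^{-t/2 - A \sqrt{t}}
\]
for all \(y \in G\), \(n \in \N\) and \(t \geq 0\). Both terms in the exponent are optimal.

Our starting point is the principle behind the generalized Girsanov theorem of Criens and Glau \cite{CG}. One stops the candidate density and decides absolute continuity by the probability, under the \emph{new} measure, that the stopping never takes place. In \cite{CG} this leads to explicit tests for diffusions by a comparison with one-dimensional processes. Here, we condition the no-stopping event on the shift and use that this event is convex. The one-dimensional comparison is then provided by Ehrhard's inequality \cite{Ehr}.

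The closest earlier result is due to Shamov \cite{Sha}. For an arbitrary regular chaos he proved that \(K\) is a function which has all polynomial moments after an equivalent change of \(\mu\). Necessary conditions of exponential type are known under additional structure, for instance for cascades \cite{KP}, for logarithmic covariances \cite{K85, RV} and for independent coordinates \cite{ST}. To the best of our knowledge, no exponential moment of any order was known to be necessary in general.

We give three applications. First, we extend part of Kahane's moment theory to arbitrary covariances. After localization, every regular chaos has a finite moment of integer order \(p\) when its field is multiplied by \(p^{-1/2}\), and a finite moment of some order \(p > 1\) when its field is multiplied by any \(\gamma < 1\). In particular, the localized second moment method always finds the critical parameter up to a factor \(\sqrt{2}\). Second, we obtain a necessary condition for the absolute continuity of a Brownian motion with independent drift. Third, we show that a Gaussian directed polymer has a weak disorder phase if and only if the underlying walk can be conditioned to have exponential intersection tails.

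Some of our ingredients have a history of their own. The change of measure by the total mass goes back to Kahane and Peyri\`ere \cite{KP}, and restrictions to good points are common in proofs of \emph{sufficient} conditions, see, e.g., \cite{Ber}. Ehrhard's inequality was used by Paouris and Valettas \cite{PV} to control lower deviations of convex functions.

Section \ref{sec: main} contains the setting and the main theorem, and Section \ref{sec: mom} the moment bounds. In Section \ref{sec: lit} we compare our results with known cases and show that the constants cannot be improved. Sections \ref{sec: BM} and \ref{sec: poly} deal with independent drifts and with directed polymers.

Throughout, \(N\) is a standard normal variable and \(\Phi\) is its distribution function. A standing assumption is in force until the end of its section.

\section{A Necessary Energy Condition}\label{sec: main}
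We first fix the setting. Let \(\Omega \triangleq \R^\N\) carry the product \(\sigma\)-field \(\cF\), let \(X = (X_k)_{k \in \N}\) be the coordinate process and set \(\cF_n \triangleq \sigma(X_1, \dots, X_n)\). Under \(P\) the coordinates are independent and standard normal, and \(E\) denotes the corresponding expectation. Let \(\mu\) be an arbitrary probability measure on \((\Omega, \cF)\). For \(\gamma \geq 0\), \(G \in \cF\) and \(x, y \in \Omega\) we define
\begin{align*}
Q^\gamma &\triangleq \int P(X + \gamma y \in \cdot\,)\, \mu(\dd y), \qquad K_n(x, y) \triangleq \sum_{k \leq n} x_k y_k,\\
Z^{\gamma, G}_n(x) &\triangleq \int_G \exp\Big(\gamma K_n(x, y) - \frac{\gamma^2}{2} K_n(y, y)\Big) \mu(\dd y).
\end{align*}
The index \(\gamma\) is omitted if \(\gamma = 1\), and the index \(G\) is omitted if \(G = \Omega\). We will use the following elementary facts.
\begin{enumerate}
\item[(F1)] The integrand is at most \(e^{K_n(x, x)/2}\). Hence, if \(\mu(G) > 0\), H\"older's inequality shows that \(\log Z_n^{\gamma, G}\) is a finite convex function of \((x_1, \dots, x_n)\).
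\item[(F2)] For every \(\cF_n\)-measurable \(F \geq 0\),
\[
E\big[Z^{\gamma, G}_n F\big] = \int_G E\big[F(X + \gamma y)\big] \mu(\dd y).
\]
Thus, \(Z^{\gamma, G}\) is a \(P\)-martingale with mean \(\mu(G)\), and \(Q^\gamma = Z_n^\gamma \cdot P\) on \(\cF_n\).
\item[(F3)] If \(K_n(h, y) \geq t\) for all \(y \in G\), then \(Z_n^{\gamma, G}(x + h) \geq e^{\gamma t} Z_n^{\gamma, G}(x)\) for all \(x\). The same holds with both inequalities reversed.
\item[(F4)] For every integer \(p \geq 2\),
\[
E\big[(Z_n^{\gamma, G})^p\big] = \int_{G^p} \exp\Big(\gamma^2 \sum_{i < j} K_n(y^i, y^j)\Big) \mu(\dd y^1) \cdots \mu(\dd y^p).
\]
\end{enumerate}

\begin{definition}
For \(c > 0\), the \emph{\(c\)-energy} of \(G \in \cF\) is
\[
I_c(G) \triangleq \sup_{n \in \N} \int_G \int_G e^{c K_n(y, y')} \mu(\dd y) \mu(\dd y') = \sup_{n \in \N} E\big[(Z_n^{\sqrt{c}, G})^2\big].
\]
We say that \(\mu\) has \emph{\(\sigma\)-finite \(c\)-energy} if countably many sets of finite \(c\)-energy cover \(\Omega\) up to a \(\mu\)-null set.
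\end{definition}

\begin{remark}\label{rem: chaos}
Consider a, possibly generalized, Gaussian field \(\sum_k \varphi_k(s) X_k\) indexed by a probability space, and let \(\mu\) be the law of \((\varphi_k)_{k \in \N}\). Then \(Z_n\) is the total mass of the \(n\)-th approximation of its chaos. Regularity means that \(Z\) is uniformly integrable, i.e.\ that \(Q \ll P\). A general field is brought into this form by an orthonormal expansion, see \cite{Sha}. If all \(\varphi_k\) are non-negative, then \(I_c(G)\) is the integral of \(e^{cK}\) over \(G \times G\), by monotone convergence.
\end{remark}

\begin{remark}\label{rem: suff}
If \(Z^{\gamma, G}\) is bounded in \(L^p(P)\) for some \(p > 1\), then by (F2) its limit is a \(P\)-density of \(\int_G P(X + \gamma y \in \cdot\,) \mu(\dd y)\). Hence \(Q^\gamma \ll P\) whenever countably many such sets cover \(\mu\)-almost all of \(\Omega\). In particular, \(\sigma\)-finite \(1\)-energy implies \(Q \ll P\).
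\end{remark}

Next, we stop the density. For \(L \geq 1\) set
\[
\sigma_L \triangleq \inf(n \in \N \colon Z_n > L), \qquad Z_\infty \triangleq \limsup_{n \to \infty} Z_n.
\]
The Lebesgue decomposition of \(Q\) is \(Q = Z_\infty \cdot P + Q(\,\cdot \cap \{Z_\infty = \infty\})\), see \cite[Section 4.3]{Dur}. Consequently,
\begin{equation}\label{eq: crit}
\lim_{L \to \infty} Q(\sigma_L = \infty) = E[Z_\infty],
\end{equation}
and this number equals one if and only if \(Q \ll P\). This is the classical discrete-time form of the criterion in \cite[Section 2]{CG}. We now ask for which individual shifts the stopping is unlikely. Fix \(A \geq 1\) and define
\[
\varepsilon \triangleq \Phi(-2A) < \tfrac14, \qquad G_L \triangleq \big\{y \in \Omega \colon P\big(\sigma_L(X + y) = \infty\big) \geq 1 - \varepsilon\big\}.
\]
The sets \(G_L\) increase with \(L\), and they are measurable by Fubini's theorem.

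\begin{theorem}\label{theo: main}
For all \(L \geq 1\), \(n \in \N\), \(y \in G_L\) and \(t \geq 0\),
\begin{equation}\label{eq: tail}
\mu\big(y' \in G_L \colon K_n(y, y') \geq t\big) \leq 4 L e^{A^2/2} \exp\Big(- \frac{t}{2} - A \sqrt{t}\Big).
\end{equation}
If \(Q \ll P\), we have in addition:
\begin{enumerate}
\item[\textup{(a)}] \(\mu(G_L) \to 1\) as \(L \to \infty\).
\item[\textup{(b)}] The measure \(\mu\) has \(\sigma\)-finite \(\frac12\)-energy.
\item[\textup{(c)}] The kernels \(K_n\) converge in \(\mu \otimes \mu\)-measure to a finite kernel \(K\), and there is a probability measure \(\mu'\), equivalent to \(\mu\), such that
\[
\iint e^{|K(y, y')|/2} \mu'(\dd y) \mu'(\dd y') < \infty.
\]
\end{enumerate}
\end{theorem}

Part (b) is the necessity half of Kahane's conjecture, and part (c) expresses it in terms of the limiting covariance. The bound \eqref{eq: tail} holds without any assumption on \(\mu\), and its constant does not depend on the dimension \(n\).

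Here is the idea of the proof. Let \(B\) be the set in \eqref{eq: tail}. Since a shift by \(y\) rarely triggers the stopping, \(Z^B_n\) is typically at most \(L e^{-t}\). Since shifts by elements of \(B\) rarely trigger it, most of the mean \(\mu(B)\) of \(Z_n^B\) comes from values below \(L\). For a general random variable, these two properties allow a mean of order \(L\). For a log-convex function of a Gaussian vector, they force the mean to be at most of the order of the geometric mean of the two levels. We make this precise in two lemmas.

We rely on Ehrhard's inequality \cite{Ehr}: if \(\nu\) is the standard Gaussian measure on \(\R^n\), if \(C_0, C_1\) are closed convex sets of positive measure and if \(\theta \in (0, 1)\), then
\[
\Phi^{-1}\big(\nu((1 - \theta) C_0 + \theta C_1)\big) \geq (1 - \theta) \Phi^{-1}(\nu(C_0)) + \theta \Phi^{-1}(\nu(C_1)).
\]
The first lemma is a known consequence, compare \cite{PV}.

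\begin{lemma}\label{lem: ehr}
Let \(g \colon \R^n \to \R\) be convex and set \(\phi(x) \triangleq \inf(r \in \R \colon \nu(g \leq r) \geq \Phi(x))\). Then \(\phi \colon \R \to \R\) is non-decreasing and convex, and \(\phi(N)\) has the law of \(g\) under \(\nu\). Furthermore, \(\phi(x) \leq r\) if and only if \(\nu(g \leq r) \geq \Phi(x)\).
\end{lemma}
\begin{proof}
Everything but convexity is a general property of quantile functions. Take \(x_0, x_1 \in \R\) and set \(C_i \triangleq \{g \leq \phi(x_i)\}\), so that \(\nu(C_i) \geq \Phi(x_i)\). On \((1 - \theta) C_0 + \theta C_1\) we have \(g \leq (1 - \theta) \phi(x_0) + \theta \phi(x_1)\). By Ehrhard's inequality, this set has measure at least \(\Phi((1 - \theta) x_0 + \theta x_1)\). The last assertion of the lemma now gives the convexity of \(\phi\).
\end{proof}

\begin{lemma}\label{lem: key}
Let \(g \colon \R^n \to \R\) be convex, \(f \triangleq e^{g(X_1, \dots, X_n)}\) and \(m \triangleq E[f] < \infty\). If \(t > 0\) and
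\[
P(f \leq e^{-t}) \geq 1 - \varepsilon, \qquad E\big[f \1_{\{f > 1\}}\big] \leq \varepsilon m,
\]
then \(m \leq 4 \exp(A^2/2 - t/2 - A \sqrt{t})\).
\end{lemma}
\begin{proof}
Set \(R \triangleq A^2/2 - t/2 - A \sqrt{t}\). Since \(R + t = (\sqrt{t} - A)^2/2\), we have \(-t \leq R\), and we may assume that \(m > 4 e^{-t}\).

Let \(\phi\) be as in Lemma \ref{lem: ehr} and put \(a \triangleq 2A\). The first hypothesis says that \(\phi(a) \leq -t\). As \(m > e^{-t}\), the function \(\phi\) is not constant, so it tends to infinity. Thus there is a \(z > a\) with \(\phi(z) = 0\). We compare \(\phi\) with the line
\[
\ell(x) \triangleq \lambda (x - z), \qquad \lambda \triangleq \frac{t}{z - a},
\]
which passes through \((a, -t)\) and \((z, 0)\). Monotonicity and convexity give
\[
\phi \leq -t \text{ on } (-\infty, a], \qquad \phi \leq \ell \text{ on } [a, z], \qquad \phi \geq \ell \text{ on } [z, \infty).
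\]
In particular, \(\{\phi > 0\} = (z, \infty)\). Using \(\lambda z = t + a \lambda\), we compute
\[
\kappa \triangleq E\big[e^{\ell(N)}\big] = \exp\big(\lambda^2/2 - a \lambda - t\big).
\]
The second hypothesis yields the two inequalities
\begin{align*}
(1 - \varepsilon) m &\leq E\big[e^{\phi(N)} \1_{\{N \leq z\}}\big] \leq e^{-t} + \kappa,\\
\varepsilon m &\geq E\big[e^{\ell(N)} \1_{\{N > z\}}\big] = \kappa\, \Phi(\lambda - z).
\end{align*}
Because \(\varepsilon < 1/4\) and \(e^{-t} < m/4\), the first one gives \(m \leq 2 \kappa\). The second one then gives \(\Phi(\lambda - z) \leq 2 \varepsilon < 1/2\). Hence \(\lambda \leq z\), and therefore \(\lambda^2 \leq t + a \lambda\).

If \(\lambda \geq \sqrt{t}\), this implies \(\log \kappa \leq - t/2 - a \lambda/2 \leq R\). If \(\lambda < \sqrt{t}\), the convexity of \(u \mapsto u^2/2 - a u - t\) on \([0, \sqrt{t}]\) implies \(\log \kappa \leq \max(-t, - t/2 - a \sqrt{t}) \leq R\). In both cases \(m \leq 2 \kappa \leq 2 e^{R}\).
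\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: main}]
The bound \eqref{eq: tail} is trivial for \(t = 0\). Fix \(t > 0\), \(n \in \N\) and \(y \in G_L\), and set
\[
B \triangleq \{y' \in G_L \colon K_n(y, y') \geq t\}, \qquad f \triangleq Z_n^B / L.
\]
We may assume that \(\mu(B) > 0\). By (F1) and (F2), \(\log f\) is convex and \(m \triangleq E[f] = \mu(B)/L\). By (F3),
\[
Z_n(X + y) \geq Z_n^B(X + y) \geq e^t Z_n^B(X).
\]
Since \(y \in G_L\), it follows that \(P(f \leq e^{-t}) \geq 1 - \varepsilon\). Since \(B \subseteq G_L\) and \(Z^B_n \leq Z_n\), (F2) shows that
\[
E\big[f \1_{\{f > 1\}}\big] = \frac1L \int_B P\big(Z_n^B(X + y') > L\big) \mu(\dd y') \leq \varepsilon m.
\]
Now \eqref{eq: tail} follows from Lemma \ref{lem: key}. Integrating it against \(\frac12 e^{t/2} \dd t\), we also obtain
\begin{equation}\label{eq: potential}
\sup_{n \in \N} \sup_{y \in G_L} \int_{G_L} e^{K_n(y, y')^+/2} \mu(\dd y') \leq D_L \triangleq 1 + \frac{4 L e^{A^2/2}}{A^2}.
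\end{equation}
For the rest of the proof, assume that \(Q \ll P\).
\begin{enumerate}
\item[(a)] We have
\[
\varepsilon\, \mu(\Omega \setminus G_L) \leq \int P\big(\sigma_L(X + y) < \infty\big) \mu(\dd y) = Q(\sigma_L < \infty),
\]
and the right-hand side tends to zero by \eqref{eq: crit}.
\item[(b)] By \eqref{eq: potential}, \(I_{1/2}(G_L) \leq D_L\). The claim follows from (a).
\item[(c)] Choose weights \(w_L > 0\) such that \(D \triangleq \sum_{L \in \N} w_L \sqrt{D_L} < \infty\) and such that \(\mu' \triangleq \sum_{L \in \N} w_L\, \mu(\,\cdot \cap G_L)\) has total mass one. By (a), \(\mu'\) is equivalent to \(\mu\). The function \(Z'_n \triangleq \sum_L w_L Z_n^{1/\sqrt{2}, G_L}\) satisfies \(E[(Z'_n)^2] \leq D^2\) by Minkowski's inequality. A Gaussian integration and the Cauchy--Schwarz inequality give
\[
\iint e^{\pm K_n/2} \dd \mu' \dd \mu' = E\big[Z'_n(X) Z'_n(\pm X)\big] \leq D^2.
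\]
Consequently,
\begin{equation}\label{eq: abs}
\sup_{n \in \N} \iint e^{|K_n|/2} \dd \mu' \dd \mu' \leq 2 D^2,
\end{equation}
and the integrals of \(K_n^2\) are bounded by some constant \(D'\). If \(H\) is a set on which \(y_1, \dots, y_n\) are bounded, then
\[
\sum_{j, k \leq n} \Big(\int_H y_j y_k\, \mu'(\dd y)\Big)^2 = \int_H \int_H K_n^2\, \dd \mu' \dd \mu' \leq D'.
\]
Letting \(H \nearrow \Omega\), we see first that each \(y_k\) belongs to \(L^2(\mu')\), and then that \(c_{jk} \triangleq \int y_j y_k\, \mu'(\dd y)\) satisfies \(\sum_{j, k} c_{jk}^2 \leq D'\). Hence
\[
\iint (K_n - K_l)^2 \dd \mu' \dd \mu' = \sum_{l < j, k \leq n} c_{jk}^2 \longrightarrow 0 \quad \text{as } n > l \to \infty.
\]
Thus \(K_n\) converges in \(L^2(\mu' \otimes \mu')\), and so in \(\mu \otimes \mu\)-measure. Fatou's lemma, applied to \eqref{eq: abs} along an a.e.\ convergent subsequence, finishes the proof. \qedhere
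\end{enumerate}
\end{proof}

\section{Moments of the Total Mass}\label{sec: mom}
For logarithmic covariances with critical parameter one, the total mass at parameter \(\gamma < 1\) has finite moments of the orders \(1 < p < \gamma^{-2}\), see \cite{K85, RV}. In this section we derive bounds of this type from regularity alone.

\begin{theorem}\label{theo: mom}
Suppose that \(Q \ll P\) and that one of the following conditions holds:
\begin{enumerate}
\item[\textup{(a)}] \(p \geq 2\) is an integer and \(p \gamma^2 \leq 1\).
\item[\textup{(b)}] \(1/\sqrt{2} \leq \gamma < 1\) and
\[
1 < p < 1 + \frac{\gamma (1 - \gamma)}{\gamma - 1/2}.
\]
\end{enumerate}
Then, for every \(\delta > 0\) there is a set \(G \in \cF\) with \(\mu(G) \geq 1 - \delta\) such that \(Z^{\gamma, G}\) is bounded in \(L^p(P)\).
\end{theorem}

The range in (a) is optimal, see Example \ref{ex: opt}. The upper bound in (b) equals \(\gamma^{-2}\) at \(\gamma = 1/\sqrt{2}\), and it agrees with \(\gamma^{-2}\) to first order as \(\gamma \nearrow 1\). We do not know whether \(p \gamma^2 \leq 1\) is sufficient for all real \(p > 1\). For part (b) we need a second comparison with a line.

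\begin{lemma}\label{lem: frac}
Let \(g \colon \R^n \to \R\) be convex and \(f \triangleq e^{g(X_1, \dots, X_n)}\). Suppose that \(P(f \leq e^{-r}) \geq 1/2\) and \(E[f] \leq e^{-s}\) for some \(r \geq s\). Then, for all \(\theta \in (0, 1)\),
\[
E[f^\theta] \leq 4 \exp\big(- \theta r + \theta^2 (r - s)\big).
\]
\end{lemma}
\begin{proof}
Let \(\phi\) be as in Lemma \ref{lem: ehr}, and set \(\lambda \triangleq \sqrt{2(r - s)}\) and \(\ell(x) \triangleq \lambda x - r\). Then \(\phi(0) \leq \ell(0)\) and \(E[e^{\ell(N)}] = e^{-s}\). Suppose that \(\phi(x) - \ell(x) = c > 0\) for some \(x \in (0, \lambda]\). By convexity, \(\phi - \ell \geq c\) on \([\lambda, \infty)\), and therefore
\[
e^{-s} \geq e^c E\big[e^{\ell(N)} \1_{\{N \geq \lambda\}}\big] = e^{c - s}/2.
\]
This shows that \(\phi \leq \ell + \log 2\) on \([0, \lambda]\). We split \(E[e^{\theta \phi(N)}]\) according to \(N < 0\), \(0 \leq N \leq \lambda\) and \(N > \lambda\), and we use H\"older's inequality for the last part:
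\begin{align*}
E[f^\theta] &\leq e^{- \theta r} + 2 E\big[e^{\theta \ell(N)}\big] + e^{- \theta s} \Phi(- \lambda)^{1 - \theta}\\
&\leq 3 e^{- \theta r + \theta^2 (r - s)} + e^{- \theta s - (1 - \theta)(r - s)}.
\end{align*}
Since \(- \theta r + \theta^2 (r - s) = - \theta s - \theta (1 - \theta)(r - s)\), the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: mom}]
Take \(A = 1\) and fix \(L\) such that \(\mu(G_L) \geq 1 - \delta/2\).

(a) Set \(G \triangleq G_L\). Every pair \(\{i, j\}\) is adjacent in a proportion \(2/p\) of the permutations \(\pi\) of \(\{1, \dots, p\}\). Hence
\[
\gamma^2 \sum_{i < j} K_n(y^i, y^j) = \frac{1}{p!} \sum_\pi \frac{p \gamma^2}{2} \sum_{i = 1}^{p - 1} K_n\big(y^{\pi(i)}, y^{\pi(i + 1)}\big).
\]
By (F4), Jensen's inequality, symmetry and \(p \gamma^2 \leq 1\),
\[
E\big[(Z_n^{\gamma, G})^p\big] \leq \int_{G^p} \prod_{i = 1}^{p - 1} e^{K_n(y^i, y^{i + 1})^+/2} \mu(\dd y^1) \cdots \mu(\dd y^p).
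\]
Integrating out \(y^p, y^{p - 1}, \dots, y^2\) with \eqref{eq: potential} bounds this by \(D_L^{p - 1}\).

(b) Put \(\theta \triangleq p - 1\). The hypothesis implies that \(\theta \in (0, 1)\) and
\[
\eta \triangleq \gamma - \gamma^2 - \theta (\gamma - 1/2) > 0.
\]
The non-negative martingale \(Z^\gamma\) has \(P\)-a.s.\ bounded paths, and so it has \(Q\)-a.s.\ bounded paths. As in the proof of Theorem \ref{theo: main} (a), we find an \(M \geq 4 L e^{1/2}\) such that
\[
G \triangleq \Big\{y \in G_L \colon P\Big(\sup_{n \in \N} Z_n^\gamma(X + y) \leq M\Big) \geq \frac12\Big\}
\]
has measure at least \(1 - \delta\). Fix \(y \in G\) and \(n \in \N\), and partition \(G\) into
\[
B_0 \triangleq \{y' \in G \colon K_n(y, y') < 1\}, \quad B_j \triangleq \{y' \in G \colon j \leq K_n(y, y') < j + 1\}, \quad j \geq 1.
\]
Set \(f_j \triangleq Z_n^{\gamma, B_j}/M\). For \(j \geq 1\), \eqref{eq: tail} gives \(E[f_j] \leq e^{-j/2}\), while (F3) and \(y \in G\) give \(P(f_j \leq e^{- \gamma j}) \geq 1/2\). Thus, by Lemma \ref{lem: frac},
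\[
E[f_j^\theta] \leq 4 \exp\big(- \theta \gamma j + \theta^2 (\gamma - 1/2) j\big).
\]
This bound is trivial if \(\mu(B_j) = 0\), and it holds for \(j = 0\) by Jensen's inequality. By (F3), \(Z_n^{\gamma, G}(X + \gamma y) \leq M \sum_{j \geq 0} e^{\gamma^2 (j + 1)} f_j\). Since \(u \mapsto u^\theta\) is subadditive,
\[
E\big[Z_n^{\gamma, G}(X + \gamma y)^\theta\big] \leq 4 (e M)^\theta \sum_{j \geq 0} e^{- \theta \eta j}.
\]
The right-hand side is finite and independent of \(y\) and \(n\). By (F2), the integral of the left-hand side over \(G\) w.r.t.\ \(\mu(\dd y)\) equals \(E[(Z_n^{\gamma, G})^p]\).
\end{proof}

Define the critical parameter \(\gamma_c \triangleq \sup(\gamma \geq 0 \colon Q^\gamma \ll P)\). For \(p > 1\), let \(\gamma_p\) be the supremum of all \(\gamma \geq 0\) such that \(\mu\)-almost all of \(\Omega\) is covered by countably many sets \(G\) for which \(Z^{\gamma, G}\) is bounded in \(L^p(P)\).

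\begin{corollary}\label{coro: crit}
For all integers \(p \geq 2\) we have \(\gamma_p \leq \gamma_c \leq \sqrt{p}\, \gamma_p\), and \(\gamma_c = \lim_{p \searrow 1} \gamma_p\). In particular, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] \(Q^\gamma \ll P\) for some \(\gamma > 0\).
\item[\textup{(ii)}] The measure \(\mu\) has \(\sigma\)-finite \(c\)-energy for some \(c > 0\).
\end{enumerate}
\end{corollary}
\begin{proof}
Remark \ref{rem: suff} gives \(\gamma_p \leq \gamma_c\) for all \(p > 1\). Suppose that \(Q^{\gamma_0} \ll P\), and apply Theorem \ref{theo: mom} to the image of \(\mu\) under \(y \mapsto \gamma_0 y\). Part (a) shows that \(\gamma_p \geq \gamma_0/\sqrt{p}\) for integers \(p \geq 2\). Part (b) shows that for each \(\gamma \in [1/\sqrt{2}, 1)\) we have \(\gamma_p \geq \gamma \gamma_0\) for all \(p\) close to one. Finally, (i) means \(\gamma_c > 0\) and (ii) means \(\gamma_2 > 0\).
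\end{proof}

\section{Comments on the Literature}\label{sec: lit}
We now look at two classical families of shifts. They show that both inequalities in \(\gamma_2 \leq \gamma_c \leq \sqrt{2}\, \gamma_2\) are attained.

\subsection{Logarithmic Covariances and Cascades}
Take Lebesgue measure on \([0, 1]^d\) and a field with covariance \(\beta^2 \log^+(1/|s - s'|) + O(1)\), written in its Karhunen--Lo\`eve expansion. If its chaos is regular, Theorem \ref{theo: main} (c) provides a set \(G\) of positive measure such that \(|s - s'|^{- \beta^2/2}\) is integrable over \(G \times G\). Since \(\1_G * \1_{-G}\) is continuous and positive at the origin, this forces \(\beta^2 < 2d\). We recover the necessity of Kahane's condition \cite{K85}, including the exclusion of the critical case.

The following cascade-type example shows that our estimates are sharp to second order.

\begin{example}\label{ex: opt}
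Let \(\psi \colon [0, \infty) \to [0, \infty)\) be non-decreasing with \(\psi(t)/\sqrt{t} \to \infty\). We construct a \(\mu\) with \(Q \ll P\) such that, for all \(G\) with \(\mu(G) > 0\),
\begin{equation}\label{eq: opt}
\int_G \int_G e^{K/2 + \psi(K)} \dd \mu\, \dd \mu = \infty,
\end{equation}
and \(Z^{\gamma, G}\) is unbounded in \(L^p(P)\) whenever \(p > 1\) and \(p \gamma^2 > 1\).

Choose integers \(N_j\) so large that the positive solution \(a_j\) of \(\log N_j = a_j^2/2 + j a_j\) satisfies \(a_j \geq j^2\) and \(\psi(a_j^2) \geq 2 j a_j\). Split \(\N\) into consecutive blocks of lengths \(N_1, N_2, \dots\). Independently for each \(j\), the shift equals \(a_j\) at one uniformly chosen position of block \(j\) and vanishes on the rest of this block.

At the end of block \(j\), the martingale \(Z\) equals \(\Lambda_1 \cdots \Lambda_j\), where \(\Lambda_j\) is the average of \(e^{a_j X_i - a_j^2/2}\) over block \(j\). The terms with \(X_i > a_j + j\) contribute \(\Phi(-j)\) to the mean of \(\Lambda_j\). The contribution of the other terms has variance at most \(N_j^{-1} e^{a_j^2} \Phi(j - a_j) \leq e^{- j^2/2}\). Thus
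\[
E|\Lambda_j - 1| \leq 2 \Phi(-j) + e^{- j^2/4}.
\]
This is summable, so the products converge in \(L^1(P)\) and \(Q \ll P\).

Let \(G_{j, i}\) be the set of all \(y \in G\) whose position in block \(j\) is \(i\). On \(G_{j, i} \times G_{j, i}\) we have \(K \geq a_j^2\), and \(\sum_i \mu(G_{j, i})^p \geq \mu(G)^p N_j^{1 - p}\) for \(p > 1\). Taking \(p = 2\), the integral in \eqref{eq: opt} is at least \(\mu(G)^2 e^{j a_j}\) for every \(j\), so it is infinite. Next, let \(n\) be the end of block \(j\). Superadditivity of \(u \mapsto u^p\) and Jensen's inequality, conditionally on block \(j\), yield
\[
E\big[(Z_n^{\gamma, G})^p\big] \geq \sum_i E\big[(Z_n^{\gamma, G_{j, i}})^p\big] \geq \mu(G)^p N_j^{1 - p} e^{p (p - 1) \gamma^2 a_j^2/2}.
\]
Because \(\log N_j \sim a_j^2/2\), this diverges if \(p \gamma^2 > 1\). Together with Corollary \ref{coro: crit}, we obtain \(\gamma_c = 1 = \sqrt{p}\, \gamma_p\) for all integers \(p \geq 2\).
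\end{example}

\subsection{Shifts with Independent Coordinates}
If \(\mu\) is a product measure, then so is \(Q\), and Kakutani's theorem \cite{Kak} applies: \(Q\) and \(P\) are singular when the squared Hellinger distances of the marginals are not summable. This is the setting of Sato and Tamashiro \cite{ST}. For completeness, we include an example of their type. It shows that Theorem \ref{theo: main} (b) has no converse.

\begin{example}\label{ex: ST}
Let block \(j\) have length \(n_j \triangleq \lceil e^{3 j^2} \rceil\). All coordinates of the shift are independent. Those in block \(j\) equal \(j\) with probability \(p_j \triangleq e^{- 2 j^2}\) and vanish otherwise. Note that \(1 \leq n_j p_j^2 e^{j^2} \leq 2\). For \(c \in (0, 1)\),
\[
I_c(\Omega) = \prod_{j} \big(1 + p_j^2 (e^{c j^2} - 1)\big)^{n_j} \leq \exp\Big(2 \sum_j e^{- (1 - c) j^2}\Big) < \infty.
\]
A marginal of \(Q\) in block \(j\) has the density \(1 + V\), where \(V \triangleq p_j (e^{j N - j^2/2} - 1)\). On \(\{N \leq 2j\}\) we have \(V \leq 1\), and therefore
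\[
E\big[(\sqrt{1 + V} - 1)^2\big] \geq \tfrac16 E\big[V^2 \1_{\{N \leq 2j\}}\big] \geq \tfrac16 p_j^2 \big(\tfrac12 e^{j^2} - 2\big).
\]
Hence every block with \(j \geq 2\) contributes at least \(1/24\) to the Hellinger sum, and \(Q\) is singular to \(P\).

Let \(X'\) be a further independent Gaussian sequence and \(\gamma > 1\). The map \(x \mapsto \gamma^{-1} x + (1 - \gamma^{-2})^{1/2} X'\) preserves \(P\) and sends \(Q^\gamma\) to \(Q\). So \(Q^\gamma \ll P\) is impossible, and \(\gamma_2 = \gamma_c = 1\).
\end{example}

\section{Absolute Continuity of Brownian Motion with Independent Drift}\label{sec: BM}
For It\^o processes, the criteria in \cite{CG} involve the drift in the natural filtration of the process. When the drift is an independent signal, this is a nonlinear filter, which is rarely explicit. Theorem \ref{theo: main} gives a condition on the law of the signal itself.

\begin{SA}
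The process \(W\) is a one-dimensional Brownian motion, and \(b\) is a measurable process which is independent of \(W\) and has locally square integrable paths. The process \(b'\) is an independent copy of \(b\).
\end{SA}

\begin{corollary}
Suppose that the law of \(W + \int_0^\cdot b_s \dd s\) on \(C([0, \infty))\) is absolutely continuous w.r.t.\ the Wiener measure. Then \(\int_0^j b_s b'_s \dd s\) converges in probability, as \(j \to \infty\) through the integers, to a finite random variable \(K\). Moreover, there is a strictly positive functional \(w\) with \(E[w(b)] = 1\) such that
\[
E\big[w(b) w(b') e^{|K|/2}\big] < \infty.
\]
\end{corollary}
\begin{proof}
Let \((e_{i, l})_{l \in \N}\) be the Haar basis of \(L^2([i - 1, i])\). By Parseval's identity, there are integers \(m_1 < m_2 < \cdots\) such that, with probability at least \(1 - 1/j\),
\[
\Big|\sum_{i \leq j,\, l \leq m_j} \langle b, e_{i, l} \rangle \langle b', e_{i, l} \rangle - \int_0^j b_s b'_s \dd s\Big| \leq \frac1j.
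\]
Enumerate the \(e_{i, l}\) as \((e_k)_{k \in \N}\) in such a way that each set \(\{i \leq j, l \leq m_j\}\) is an initial segment. Let \(\mu\) be the law of \((\langle b, e_k \rangle)_{k \in \N}\). Since the \(e_k\) are step functions, the map \(\omega \mapsto (\int e_k \dd \omega)_{k \in \N}\) is defined pathwise. It sends the Wiener measure to \(P\) and the law of \(W + \int_0^\cdot b_s \dd s\) to \(Q\). Thus \(Q \ll P\), and the claims follow from Theorem \ref{theo: main} (c), with \(w\) given by a strictly positive version of \(\dd \mu'/\dd \mu\).
\end{proof}

\section{Weak Disorder for Directed Polymers}\label{sec: poly}
Benjamini, Pemantle and Peres \cite{BPP} say that a law on paths has \emph{exponential intersection tails} if the size of the intersection of two independent samples has an exponentially decaying tail. Through second moments, this property shows that a weak signal along a random path cannot be detected with certainty, see \cite{ACHZ, BP}. For directed polymers on general graphs, sufficient conditions for and against weak disorder were given by Cosco, Seroussi and Zeitouni \cite{CSZ}. For Gaussian environments we obtain an equivalent condition.

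\begin{SA}
The set \(V\) is countably infinite and identified with \(\N\), and \(\pi\) is the law of a random subset \(\Gamma\) of \(V\). For \(\beta > 0\), the measure \(\mu\) is the law of \(\beta \1_\Gamma\).
\end{SA}

We say that \emph{weak disorder} holds at \(\beta\) if \(P(Z_\infty > 0) > 0\). This means that \(Q\) and \(P\) are not singular, so it does not depend on the enumeration of \(V\).

To obtain the polymer model, take a nearest-neighbor walk \(S\) with a fixed starting point on a locally finite graph. Let \(V\) consist of the reachable time-space points, ordered by time, and let \(\Gamma = \{(j, S_j) \colon j \in \N\}\). The usual normalized partition functions then form a subsequence of \((Z_n)_{n \in \N}\).

\begin{corollary}
\begin{enumerate}
\item[\textup{(a)}] If weak disorder holds at \(\beta\), there are an event \(G\) with \(\pi(G) > 0\) and a constant \(C\) such that
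\[
\pi\big(\Gamma' \in G \colon |\Gamma \cap \Gamma'| \geq k\big) \leq C e^{- \beta^2 k/2} \quad \text{for all } \Gamma \in G,\ k \in \N.
\]
\item[\textup{(b)}] The following are equivalent:
\begin{enumerate}
\item[\textup{(b.i)}] Weak disorder holds at some \(\beta > 0\).
\item[\textup{(b.ii)}] There is an event \(G\) with \(\pi(G) > 0\) such that \(\pi(\,\cdot\, | G)\) has exponential intersection tails.
\end{enumerate}
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Changing finitely many coordinates of \(x\) by a vector \(h\) multiplies each \(Z_n(x)\) by a factor between \(e^{- \beta \|h\|_1}\) and \(e^{\beta \|h\|_1}\). By Kolmogorov's zero-one law,
\[
q(y) \triangleq P\Big(\sup_{n \in \N} Z_n(X + y) < \infty\Big) \in \{0, 1\} \quad \text{for every } y \in \Omega.
\]
By \eqref{eq: crit}, \(\int q\, \dd \mu = E[Z_\infty] > 0\). Since \(\{q = 1\} \subseteq \bigcup_L G_L\), there is an \(L\) with \(\mu(G_L) > 0\). Set \(G \triangleq \{\Gamma \colon \beta \1_\Gamma \in G_L\}\). The sets \(\{\Gamma' \colon K_n(\beta \1_\Gamma, \beta \1_{\Gamma'}) \geq \beta^2 k\}\) increase to \(\{\Gamma' \colon |\Gamma \cap \Gamma'| \geq k\}\). The claim therefore follows from \eqref{eq: tail} with \(t = \beta^2 k\).

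(b) The implication (b.i) \(\Rightarrow\) (b.ii) follows by integrating the bound in (a) over \(\Gamma \in G\). Conversely, suppose that the intersection tails under \(\pi(\,\cdot\, | G)\) are \(O(e^{- c k})\). Take \(\beta^2 < c\) and set \(H \triangleq \{\beta \1_\Gamma \colon \Gamma \in G\}\). By (F4), the martingale \(Z^H\) is bounded in \(L^2(P)\). Hence \(E[Z_\infty] \geq \mu(H) = \pi(G) > 0\).
\end{proof}

\end{document}
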